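\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\V}{var}
\DeclareMathOperator{\Cov}{cov}

\begin{document}

\title{Decorrelation of Gibbs particle processes\\ up to the optimal activity in high dimensions}
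\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider Gibbs processes of uniformly bounded particles in $\R^d$ whose Papangelou intensity has finite range and is at most one. The potentials may have any order and either sign. Bene\v{s}, Hofer-Temmel, Last and Ve\v{c}e\v{r}a proved that the correlation functions decay exponentially below the percolation threshold of a Boolean model. For particles of circumradius at most $R$ which interact when they meet, this guarantees decay for activities up to $(1+o(1))/(v_d2^dR^d)$ as $d\to\infty$, where $v_d$ is the volume of the unit ball. We replace the constant $1$ by $2e$, which is optimal. The result follows from a spectral criterion for arbitrary particle shapes. We also obtain the constant $2$ in every dimension. In these regimes the Gibbs distribution is unique, and all non-trivial local $U$-statistics with bounded kernel are asymptotically normal.
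\end{abstract}

\section{Introduction}

Much of the limit theory for Gibbs point processes rests on a comparison with a subcritical Poisson model. Schreiber and Yukich~\cite{SY} used a comparison in space and time. Bene\v{s}, Hofer-Temmel, Last and Ve\v{c}e\v{r}a~\cite{BHLV}, building on~\cite{HTH}, used disagreement percolation. They treated particle processes with potentials of all orders, some of which may be attractive, under the assumption that the Papangelou intensity $\kappa$ is at most one. Their main theorem gives exponential decay of correlations if the activity $\lambda$ is below the percolation threshold $\lambda_c$. For particles of circumradius at most $R$ the smallest threshold is that of balls, and it is asymptotic to $1/(v_d2^dR^d)$ in high dimensions~\cite{Penrose}. Later work on general interactions~\cite{LO,HOS1,HOS2} also assumes absence of percolation.

More is known for non-negative pair potentials $\varphi$. Betsch and Last~\cite{BL} replaced the Boolean model by a random connection model. Michelen and Perkins~\cite{MP1,MP2} reached the activity $e/C_\varphi$, where $C_\varphi$ is the integral of $1-e^{-\varphi}$, and refined this bound by means of a connective constant. G\"obel et al.~\cite{Goebel} reached a spectral threshold $\lambda_{\rm spec}$ originating in~\cite{KKO}; see also~\cite{Chan}. For non-negative potentials of higher order and range $2R$, Helmuth, Pappik and Perkins~\cite{HPP} proved analyticity for $|\lambda|<1/(ev_d2^dR^d)$. Locally stable pair potentials are treated in~\cite{BGP}.

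In this paper we find the asymptotically best bound that is valid for the whole class of interactions with $\kappa\le1$. For each $c<2e$ and all large $d$, correlations decay exponentially whenever
\[
 \lambda\le \frac{c}{v_d2^dR^d}.
\]
For $c>2e$ this is false. The positive result appears to be new even for non-negative pair potentials. We prove it through a Poincar\'e inequality. Assuming such an inequality with some constant, we linearize the Papangelou intensity and deduce the same inequality with a better constant. The factor $e$ comes from the mean-field equation for the density. The factor $2$ comes from the fact that convolution with a high-dimensional ball is almost positive definite.

Section~\ref{sec_prelim} introduces the model and collects facts on finite Gibbs processes. Section~\ref{sec_decor} contains the main result (Theorem~\ref{thm_main}), the criterion behind it (Theorem~\ref{thm_spectral}) and a bound for all dimensions (Theorem~\ref{thm_two}). In Section~\ref{sec_opt} we check on the Widom--Rowlinson model that $2e$ cannot be increased. Section~\ref{sec_U} derives a central limit theorem for $U$-statistics, with no assumption on the growth of the variance.

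\section{Preliminaries}\label{sec_prelim}

\subsection{Particle processes}

A particle is a non-empty compact subset $K$ of $\R^d$. We write $z(K)$ for its circumcentre, $d_H$ for the Hausdorff metric and $d(\cdot,\cdot)$ for the induced distance between sets of particles. Fix $R>0$, a Borel set $\BM$ of particles $K\subseteq B(0,R)$ with $z(K)=0$, and a probability measure $\BQ$ on $\BM$. Let $\BX$ be the set of translates of members of $\BM$ and put
\[
 \mu:=\iint\I\{K+u\in\cdot\}\,\BQ(\dd K)\,\dd u .
\]
Elements of $\BX$ are denoted by $x,y$.

A particle process is a random element of the space $\bN$ of counting measures on $\BX$ which are finite on bounded sets. We write $0$ for the empty configuration, $\xi+x$ for $\xi+\delta_x$, $\xi_U$ for the restriction of $\xi$ to $U$, and $\xi(u):=\int u\,\dd\xi$. For a function $F$ on $\bN$ let $D_xF(\xi):=F(\xi+x)-F(\xi)$. We say that $F$ \emph{depends only on} $U$ if $F(\xi)=F(\xi_U)$, and that $F$ is \emph{local} if this holds for some bounded $U$. All sets and functions are assumed measurable.

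\subsection{Admissible Gibbs particle processes}

Fix a reflexive, symmetric, translation invariant relation $\sim$ on $\BX$ and a number $r>0$ such that $x\sim y$ implies $d_H(x,y)\le r$. The set of \emph{neighbours} of $x$ is $N(x):=\{y:y\sim x\}$.

\begin{definition}\rm
A translation invariant function $\kappa\colon\BX\times\bN\to[0,1]$ is \emph{admissible} (for $\sim$) if $\kappa(x,\cdot)$ depends only on $N(x)$ and
\begin{equation}\label{cocycle}
 \kappa(x,\xi)\kappa(y,\xi+x)=\kappa(y,\xi)\kappa(x,\xi+y).
\end{equation}
A particle process $\Xi$ is a \emph{Gibbs process} for $(\kappa,\lambda)$ if, for all $F\ge0$,
\begin{equation}\label{GNZ}
 \BE\int F(x,\Xi-x)\,\Xi(\dd x)=\lambda\,\BE\int F(x,\Xi)\kappa(x,\Xi)\,\mu(\dd x).
\end{equation}
\end{definition}

Every Papangelou intensity allowed in~\cite{BHLV}, with interaction range $R_\varphi$, is admissible for the relation $d_H(x,y)\le R_\varphi$. Potentials defined through intersections are admissible for the relation $x\cap y\neq\emptyset$. They are therefore also admissible for the \emph{ball relation} $|z(x)-z(y)|\le2R$. The ball relation covers any finite range if $R$ is chosen large enough.

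By~\eqref{cocycle}, the function
\[
 f^\chi(x_1+\dots+x_k):=\prod_{i=1}^k\kappa(x_i,\chi+x_1+\dots+x_{i-1}),\qquad f^\chi(0):=1,
\]
is well defined on finite configurations, for each $\chi\in\bN$. It decreases when particles are added. The \emph{correlation functions} of a Gibbs process are $\rho_k(x_1,\dots,x_k):=\lambda^k\,\BE f^\Xi(x_1+\dots+x_k)$.

Our criteria involve three characteristics of the relation. Let $T$ be the self-adjoint operator $Tu(x):=\int_{N(x)}u\,\dd\mu$ on $L^2(\mu)$, and put
\[
 \Delta:=\sup_x\mu(N(x)),\qquad
 \omega:=\max\operatorname{spec}T-\min\operatorname{spec}T,\qquad
 \sigma:=\sup_x\int\mu(N(x)\cap N(y))^2\,\mu(\dd y).
\]
Since $\|T\|\le\Delta$, we have $\omega\le2\Delta$.

Let $X$ be uniform in the unit ball of $\R^d$. The density of the first coordinate of $\sqrt d\,X$ converges pointwise to the standard normal density, and hence in $L^1$. Therefore
\begin{equation}\label{beta}
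 \beta_d:=\sup_{k\in\R^d}\bigl|\BE\cos\langle k,X\rangle-e^{-|k|^2/(2d)}\bigr|\longrightarrow0
 \qquad(d\to\infty).
\end{equation}

\begin{lemma}\label{lem_geom}
\begin{enumerate}
\item[\rm(a)] For every measure $\nu\le\lambda\mu$ and every $v\in L^2(\nu)$,
\[
 \iint\I\{x\sim y\}\,(v(x)v(y))_-\,\nu(\dd x)\,\nu(\dd y)\le\frac{\lambda\omega}2\int v^2\,\dd\nu .
\]
\item[\rm(b)] We always have $\sigma\le(16/27)^{d/2}\Delta^3$.
\item[\rm(c)] For the ball relation, $\Delta=v_d2^dR^d$ and $\omega\le(1+\beta_d)\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u:=v\,\dd\nu/\dd\mu$. The left-hand side equals $\frac12(\langle|u|,T|u|\rangle-\langle u,Tu\rangle)\le\frac\omega2\int u^2\,\dd\mu$, and $\int u^2\,\dd\mu\le\lambda\int v^2\,\dd\nu$.

(b) For $K_0,\dots,K_3\in\BM$ let $g_{ij}(u):=\I\{K_i\sim K_j+u\}$ and $s_{ij}:=\int g_{ij}(u)\,\dd u=s_{ji}$. For $x=K_0$, the integral defining $\sigma$ is the $\BQ^3$-integral over $K_1,K_2,K_3$ of $\langle g_{01}*g_{12},g_{03}*g_{32}\rangle$. The sharp Young inequality~\cite{Beckner} states that $\|g*g'\|_2\le(16/27)^{d/4}\|g\|_{4/3}\|g'\|_{4/3}$. So the inner product is at most $(16/27)^{d/2}(s_{01}s_{12}s_{23}s_{30})^{3/4}$. The last factor is at most the arithmetic mean of the four products obtained from $s_{01}s_{12}s_{23}s_{30}$ by omitting one term. Each of these corresponds to a tree. Integrating out its leaves successively gives at most $\Delta^3$.

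(c) Here $T$ averages over shapes and then convolves with $\I_{B(0,2R)}$. By~\eqref{beta} its spectrum lies in $[-\beta_d\Delta,\Delta]$.
\end{proof}

\subsection{Finite Gibbs processes}\label{sec_finite}

Fix an admissible $\kappa$ and $\lambda>0$. A \emph{system} is a pair $(\nu,\chi)$ consisting of a finite measure $\nu\le\lambda\mu$ and a configuration $\chi\in\bN$. Define the measure $\ell_\nu$ on finite configurations by
\[
 \int F\,\dd\ell_\nu:=\sum_{n\ge0}\frac1{n!}\int F(x_1+\dots+x_n)\,\nu^n(\dd(x_1,\dots,x_n)).
\]
The distribution of the system is $\BP^\chi_\nu:=f^\chi\ell_\nu/Z^\chi_\nu$, where $Z_\nu^\chi:=\int f^\chi\,\dd\ell_\nu\ge1$. We write $\BP^\chi_\Lambda$ if $\nu$ is the restriction of $\lambda\mu$ to a bounded set $\Lambda$. For a Gibbs process, $\BP^\chi_\Lambda$ is the conditional distribution of $\Xi_\Lambda$ given $\Xi_{\Lambda^c}=\chi$. These are the DLR equations; see~\cite[Section 2.2]{BHLV}.

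When a system is fixed, we drop it from the notation and put
\[
 \kappa_x(\xi):=\kappa(x,\chi+\xi),\qquad p(x):=\BE\kappa_x .
\]
Equation~\eqref{GNZ} then holds with $\nu$ and $\kappa_x$ in place of $\lambda\mu$ and $\kappa(x,\cdot)$. From $f^\chi\kappa_x=\kappa(x,\chi)f^{\chi+x}$ we get
\begin{equation}\label{palm}
 p(x)=\kappa(x,\chi)Z^{\chi+x}_\nu/Z^\chi_\nu,\qquad
 \BE^\chi_\nu[\kappa_xF]=p(x)\,\BE_\nu^{\chi+x}F .
\end{equation}
Since $\kappa\le1$, the system is stochastically dominated by a Poisson process $\Pi_\nu$ with intensity measure $\nu$; see~\cite{GK}. In particular $\BP(\Xi(U)=0)\ge e^{-\nu(U)}$. Since $f^\chi(\xi)\le f^\chi(\xi_{U^c})$, we also have
\begin{equation}\label{density}
 \BE^\chi_\nu F\le e^{\nu(U)}\,\BE F(\Pi_\nu)\qquad\text{if $F\ge0$ depends only on $U$.}
\end{equation}
Thus local densities are uniformly bounded. By weak compactness and Kolmogorov's theorem, every sequence of mixtures of such distributions has a \emph{local limit point}, that is, a subsequential limit on all bounded local functions. Particle numbers in bounded sets are uniformly integrable and $\kappa$ is bounded and local, so~\eqref{GNZ} passes to the limit. Applied to $\BP^0_\Lambda$ with $\Lambda\uparrow\BX$, this shows that Gibbs processes exist.

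Next we describe the effect of gradually revealing the particles in a set $U$. Fix a system and a bounded function $F$. For $t\in[0,1]$ and finite configurations $\zeta$ on $U$ put $\nu_t:=t\nu|_U+\nu|_{U^c}$ and
\begin{gather*}
 m_t(\zeta):=\BE^{\chi+\zeta}_{\nu_t}F(\Xi+\zeta),\qquad
 p_t(y,\zeta):=\BE^{\chi+\zeta}_{\nu_t}\kappa(y,\chi+\zeta+\Xi),\\
 \pi_t(\dd\zeta):=(Z^\chi_\nu)^{-1}f^\chi(\zeta)Z^{\chi+\zeta}_{\nu_t}\,\ell_{(1-t)\nu|_U}(\dd\zeta).
\end{gather*}
Then $\pi_1=\delta_0$ and $m_1(0)=\BE F$. At the other end, $\pi_0$ is the distribution of $\Xi_U$ and $m_0(\Xi_U)=\BE[F\mid\Xi_U]$.

\begin{lemma}\label{lem_interp}
Each $\pi_t$ is a probability measure, $\int m_t\,\dd\pi_t=\BE F$, and
\begin{align}
 \partial_tm_t(\zeta)&=\int_Up_t(y,\zeta)D_ym_t(\zeta)\,\nu(\dd y),\label{dm}\\
 -\frac{\dd}{\dd t}\int m_t^2\,\dd\pi_t&=\iint_Up_t(y,\zeta)(D_ym_t(\zeta))^2\,\nu(\dd y)\,\pi_t(\dd\zeta).\label{dvar}
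\end{align}
\end{lemma}

\begin{proof}
Write $Z_t(\zeta):=Z^{\chi+\zeta}_{\nu_t}$. Termwise differentiation and~\eqref{palm} give
\[
 \partial_t(Z_tm_t)(\zeta)=Z_t(\zeta)\int_Up_t(y,\zeta)m_t(\zeta+y)\,\nu(\dd y).
\]
Together with the case $F=1$ this proves~\eqref{dm}. The function $a_t:=f^\chi Z_t$ satisfies $a_t(\zeta+y)=p_t(y,\zeta)a_t(\zeta)$ and $\partial_ta_t=a_t\int_Up_t\,\dd\nu$. Hence, for $g_t\in\{1,m_t,m_t^2\}$,
\[
 \frac{\dd}{\dd t}\int g_t\,\dd\pi_t=\int\Bigl(\partial_tg_t(\zeta)-\int_Up_t(y,\zeta)D_yg_t(\zeta)\,\nu(\dd y)\Bigr)\pi_t(\dd\zeta).
\]
Inserting~\eqref{dm} gives the remaining assertions.
\end{proof}

\section{Poincar\'e inequality and moment decorrelation}\label{sec_decor}

\subsection{Decorrelation of moments}

We say that $(\kappa,\lambda)$ \emph{decorrelates} if the Gibbs distribution is unique (and hence stationary) and there are $c_1,c_2\in(0,\infty)$ such that, for all $k,l\in\NN$ and all particles $x_i,y_j$,
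\begin{multline}\label{decor}
 |\rho_{k+l}(x_1,\dots,x_k,y_1,\dots,y_l)-\rho_k(x_1,\dots,x_k)\rho_l(y_1,\dots,y_l)|\\
 \le c_1\lambda^{k+l}\min(k,l)\exp\bigl(-c_2\,d(\{x_1,\dots,x_k\},\{y_1,\dots,y_l\})\bigr).
\end{multline}
These are the conclusions of Corollary 3.3 and Theorem 3.4 in~\cite{BHLV}.

\begin{theorem}\label{thm_main}
For each $c<2e$ there is $d_0=d_0(c)$ with the following property. Let $d\ge d_0$, let $R$ and $\BQ$ be arbitrary, and let $\kappa$ be admissible for the ball relation. If
\[
 \lambda\le\frac{c}{v_d2^dR^d},
\]
then $(\kappa,\lambda)$ decorrelates.
\end{theorem}

Theorem~\ref{thm_opt} shows that $2e$ is optimal. Theorem~\ref{thm_main} is a special case of the following criterion, which takes the shapes of the particles into account.

\begin{theorem}\label{thm_spectral}
For all $b\ge1$ and $0<c<2e$ there is $\eps=\eps(b,c)>0$ such that, in any dimension and for any relation, the conditions
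\begin{equation}\label{cond}
 \lambda\Delta\le b,\qquad\lambda\omega\le c,\qquad\lambda^3\sigma\le\eps
\end{equation}
imply that $(\kappa,\lambda)$ decorrelates for every admissible $\kappa$. For $d\ge d_0(b,c)$ the third condition follows from the first.
\end{theorem}

In particular, for fixed $\delta>0$ and large $d$, the condition $\lambda\Delta\le e-\delta$ suffices for all particle shapes. Without restricting the dimension we have the following result.

\begin{theorem}\label{thm_two}
If $\kappa$ is admissible and $\lambda\Delta<2$, then $(\kappa,\lambda)$ decorrelates.
\end{theorem}

\begin{remark}\rm
Disagreement percolation has to be applied to a graph along whose edges the particles interact. So the relevant threshold $\lambda_c$ is that of the graph defined by $\sim$ on a Poisson process. For the intersection relation this is the threshold in~\cite{BHLV}. For balls, $\lambda_c\Delta\to1$ as $d\to\infty$~\cite{Penrose}, and Theorem~\ref{thm_main} reaches $(2e-o(1))\lambda_c$. For translates of a symmetric convex body, $\lambda_c\Delta\to1$ as well~\cite{GL}, and Theorem~\ref{thm_spectral} reaches at least $(e-o(1))\lambda_c$. Theorem~\ref{thm_two} doubles the explicit bound $1/(v_d2^dR^d)$ of~\cite{BHLV} in every dimension.
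\end{remark}

\begin{remark}\rm
The bounds of~\cite{MP1,Goebel} are adapted to a given non-negative pair potential. They can be much larger than ours, as $\lambda_{\rm spec}$ is for hard spheres. They can also both be smaller. Take two equally likely types of particles and the ball relation. Let neighbours of different types exclude each other, and give neighbours of the same type the Boltzmann factor $1/2$. Then $e/C_\varphi=4e/(3\Delta)$ and $\lambda_{\rm spec}\le4/\Delta$.
\end{remark}

We prove all three theorems by verifying the following mixing property.
\begin{itemize}
\item[(M)] There are $C,\alpha>0$ such that for every system, every $x\in\BX$ and every $G\colon\bN\to[0,1]$ depending only on a set $\Psi$,
\[
 |\Cov(\kappa_x,G)|\le Ce^{-\alpha d(x,\Psi)}.
\]
\end{itemize}

\begin{lemma}\label{lem_M}
If {\rm(M)} holds, then $(\kappa,\lambda)$ decorrelates.
\end{lemma}

\begin{proof}
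Let $\Psi\subseteq\Lambda\subseteq\Lambda'$ be bounded, where $\Lambda'$ contains all neighbours of particles in $\Lambda$. Let $\chi(\Lambda')=0$, so that $\BP^\chi_\Lambda=\BP^0_\Lambda$. Apply~\eqref{dm} with $U=\Lambda'\setminus\Lambda$ and $F=G$. By~\eqref{palm}, its integrand at $\zeta=0$ is the covariance of $\kappa_y$ and $G$ in the system $(\nu_t,\chi)$. Hence
\begin{equation}\label{ssm}
 |\BE^\chi_{\Lambda'}G-\BE^0_\Lambda G|\le C\lambda\int_{\Lambda^c}e^{-\alpha d(y,\Psi)}\,\mu(\dd y).
\end{equation}
By the DLR equations, every Gibbs distribution is the local limit of $\BP^0_\Lambda$ as $\Lambda\uparrow\BX$. This proves uniqueness.

It suffices to prove~\eqref{decor} for the measures $\BP^0_\Lambda$. We may assume that $k\le l$ and that the distance $s$ in~\eqref{decor} exceeds $r$. Put $G(\xi):=f^\xi(y_1+\dots+y_l)$. Let $\BE_i$ and $\Cov_i$ refer to the boundary condition $x_1+\dots+x_i$, and let $p_i:=\BE_{i-1}\kappa_{x_i}\le1$. By~\eqref{palm}, the left-hand side of~\eqref{decor} equals $\lambda^{k+l}p_1\cdots p_k|\BE_kG-\BE_0G|$, and
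\[
 p_i|\BE_iG-\BE_{i-1}G|=|\Cov_{i-1}(\kappa_{x_i},G)|\le Ce^{-\alpha(s-r)}.
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{A bound for all dimensions}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Put $\theta:=\sqrt{\lambda\Delta/2}<1$ and $w(p):=\min\{1,\sqrt{(1-p)/p}\}$, with $w(0):=1$. Then
\begin{equation}\label{wbounds}
 pw(p)\le\tfrac12,\qquad pw(p)^2\le\tfrac12,\qquad p\in[0,1].
\end{equation}
Fix $G$ and $\Psi$ as in (M), and let $h(x):=\BE^{\chi+x}_\nu G-\BE^\chi_\nu G$. We show by induction on $n\ge0$ that in every system
\begin{equation}\label{induction}
 |h(x)|\le\theta^nw(p(x))\qquad\text{if }d(x,\Psi)>nr.
\end{equation}
This implies (M), because $\Cov(\kappa_x,G)=p(x)h(x)$. The case $n=0$ follows from this identity, from $\V\kappa_x\le p(x)(1-p(x))$ and from $|h|\le1$.

Suppose that~\eqref{induction} holds for $n$, and let $d(x,\Psi)>(n+1)r$. Apply Lemma~\ref{lem_interp} with $U=N(x)$ and $F=G$. The induction hypothesis gives $|D_ym_t(\zeta)|\le\theta^nw(p_t(y,\zeta))$ for $y\in U$. By~\eqref{dvar} and~\eqref{wbounds}, the variance of $\BE[G\mid\Xi_U]$ is at most $\theta^{2n}\nu(U)/2\le\theta^{2n+2}$. Since $\kappa_x$ depends only on $U$, it follows that
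\begin{equation}\label{firstbound}
 p(x)|h(x)|\le\theta^{n+1}\sqrt{p(x)(1-p(x))}.
\end{equation}

For a second bound put $H_t:=D_xm_t$. Then $H_1(0)=h(x)$. Also $H_0=0$, because $\nu_0(N(x))=0$. Write $q:=p_t(y,\zeta)$ and $q':=p_t(y,\zeta+x)$. By~\eqref{dm},
\begin{align*}
 \partial_tH_t(\zeta)={}&\int_U\min(q,q')\bigl(H_t(\zeta+y)-H_t(\zeta)\bigr)\,\nu(\dd y)\\
 &+\int_U\bigl[(q'-q)_+D_ym_t(\zeta+x)-(q-q')_+D_ym_t(\zeta)\bigr]\,\nu(\dd y).
\end{align*}
At most one term in the square bracket is non-zero. So by~\eqref{wbounds} the second integral is at most $\theta^{n+2}$ in absolute value. With $a:=\nu(U)$ we obtain
\[
 |\partial_t(e^{at}H_t(\zeta))|\le e^{at}\bigl(a\|H_t\|_\infty+\theta^{n+2}\bigr).
\]
Gronwall's lemma gives $\|H_t\|_\infty\le t\theta^{n+2}$. Hence $|h(x)|\le\theta^{n+2}$, which together with~\eqref{firstbound} completes the induction.
\end{proof}

\subsection{Linearization of the Papangelou intensity}

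The Dirichlet form of a system is
\[
 \cE(F,G):=\int\BE[\kappa_y\,D_yF\,D_yG]\,\nu(\dd y),\qquad\cE(F):=\cE(F,F).
\]
We say that the system satisfies $\mathrm{PI}(\Gamma)$ if $\V F\le\Gamma\cE(F)$ for all bounded $F$. By truncation, this Poincar\'e inequality extends to functions with bounded differences.

In this subsection we fix a system with $\nu(N(x))\le b$ for all $x$. Norms and inner products refer to $L^2(\nu)$. If each $F_x$ depends only on $N(x)$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{sumE}
 \cE\Bigl(\int F_x\,\nu(\dd x)\Bigr)\le b\int\cE(F_x)\,\nu(\dd x).
\end{equation}

\begin{lemma}\label{lem_basic}
Let $u$ be bounded, $v:=u\sqrt p$ and $Y:=\int u(x)\kappa_x\,\nu(\dd x)$. Then
\[
 \V(\Xi(u)-Y)\le(1+b)\|v\|^2 .
\]
If $\mathrm{PI}(\Gamma)$ holds, then $\V\Xi(u)\le(1+b\Gamma)\|v\|^2$.
\end{lemma}

\begin{proof}
Put $S:=\Xi(u)$, so that $\cE(S)=\|v\|^2$. By~\eqref{cocycle} we have $\kappa_y|D_y\kappa_x|=\kappa_x|D_x\kappa_y|\le\kappa_x$. Therefore $\cE(\kappa_x)\le bp(x)$, and~\eqref{sumE} gives $\cE(Y)\le b^2\|v\|^2$. Equation~\eqref{GNZ} yields $\BE[(S-Y)F]=\cE(S,F)$. The choice $F=S-Y$ gives the first claim. The choices $F=1$ and $F=S$ give $\V S=\|v\|^2+\Cov(S,Y)$. Under $\mathrm{PI}(\Gamma)$ this covariance is at most $\Gamma\sqrt{\cE(S)\cE(Y)}\le b\Gamma\|v\|^2$.
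\end{proof}

For the rest of the subsection we assume~\eqref{cond}. The symbol $o(1)$ denotes a quantity which tends to zero as $\eps\to0$, uniformly in everything except $b$ and $\Gamma$.

Put $a(x):=\kappa_x(0)$. Particles with $a(x)=0$ do not occur in the system and have $p(x)=0$. We discard them, so that $a>0$ and $p>0$. Define
\[
 \eta(x,y):=\frac{\kappa_x(\delta_y)}{a(x)},\qquad W(x,y):=(1-\eta(x,y))_+,\qquad G_x(\xi):=\prod_{y\in\xi}(1-W(x,y)).
\]
By~\eqref{cocycle}, $\eta$ and $W$ are symmetric. Moreover $0\le W(x,y)\le\I\{x\sim y\}$. The next lemma shows that attraction and interactions of higher order are locally negligible.

\begin{lemma}\label{lem_pair}
We have $\BE|\kappa_x(\Pi_\nu)-a(x)G_x(\Pi_\nu)|=o(1)$.
\end{lemma}

\begin{proof}
Write $a=a(x)$. Call a finite configuration $\xi$ \emph{free} if no two of its particles are neighbours. In that case $f^\chi(\xi)=\prod_{y\in\xi}a(y)$ and $f^\chi(\xi+x)=a\prod_{y\in\xi}a(y)\eta(x,y)$, so that
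\[
 \kappa_x(\xi)=a\prod_{y\in\xi}\eta(x,y)=H(\xi)G_x(\xi),\qquad\text{where }H(\xi):=a\prod_{y\in\xi}\max\{\eta(x,y),1\}.
\]
For free $\xi$ we have $H(\xi)\le1$, since $H(\xi)$ is the value of $\kappa_x$ at a subconfiguration of $\xi$.

Let $\Pi_1,\dots,\Pi_j$ be independent Poisson processes with intensity measure $\nu|_{N(x)}$. Their sum fails to be free with probability at most
\[
 j^2\int_{N(x)}\nu(N(x)\cap N(y))\,\nu(\dd y)\le j^2\sqrt{b\eps}.
\]
If it is free, then $\prod_iH(\Pi_i)=a^{j-1}H(\sum_i\Pi_i)\le a^{j-1}$. By independence,
\[
 \BP\bigl(H(\Pi_1)>a^{1-1/j}\bigr)^j\le j^2\sqrt{b\eps}.
\]
Now $a^{1-1/j}-a\le1/j$, and $0\le\kappa_x-aG_x\le H-a$ on free configurations. So the expectation in the lemma is at most $\sqrt{b\eps}+(j^2\sqrt{b\eps})^{1/j}+1/j$, for every $j$.
\end{proof}

The point of the next result is that $C_*$ does not depend on $\Gamma$. Its proof replaces local functions by linear statistics, in the spirit of the Boltzmann--Gibbs principle~\cite{BR}. The inequality $\tau e^{-\tau}\le1/e$ is used much as in~\cite{MP1}.

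\begin{proposition}\label{prop_key}
There is $C_*=C_*(b,c)\ge1$ such that for every $\Gamma$ the following holds if $\eps$ is sufficiently small in terms of $b,c,\Gamma$. Every system satisfying $\mathrm{PI}(\Gamma)$ has
\[
 \V\Xi(u)\le C_*\int u^2p\,\dd\nu\qquad\text{for all bounded }u.
\]
\end{proposition}

\begin{proof}
Put $q(x):=\BE G_x\ge e^{-b}$. Lemma~\ref{lem_pair} and~\eqref{density} give $p(x)=a(x)q(x)+o(1)$.

\emph{Step 1: the mean-field inequality.} Let $V:=\int W(x,y)\kappa_y\,\nu(\dd y)$ and
\[
 \tau(x):=\BE V=\int W(x,y)p(y)\,\nu(\dd y)\le b.
\]
Since $|D_yV|\le\nu(N(x)\cap N(y))$, we have $\V V\le\Gamma\eps$. Put $G^s:=\prod_{y\in\Xi}(1-sW(x,y))$ and $g(s):=\BE G^s$ for $s\in[0,1]$. By~\eqref{GNZ} we have $g'(s)=-\BE[VG^s]$, so that $|g'+\tau(x)g|\le\sqrt{\Gamma\eps}$. Hence $q(x)=g(1)\le e^{-\tau(x)}+o(1)$, and
\begin{equation}\label{meanfield}
 p(x)\tau(x)\le1/e+o(1).
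\end{equation}

\emph{Step 2: the linearized operator.} Let $A$ be the bounded self-adjoint operator on $L^2(\nu)$ with kernel $\sqrt{p(x)}\,W(x,y)\sqrt{p(y)}$. By the Cauchy--Schwarz inequality,
\[
 -\langle v,Av\rangle\le\Bigl(\iint\I\{x\sim y\}(v(x)v(y))_-\,\dd\nu^2\Bigr)^{1/2}
 \Bigl(\iint W(x,y)p(x)p(y)|v(x)v(y)|\,\dd\nu^2\Bigr)^{1/2}.
\]
The first integral is at most $c\|v\|^2/2$ by Lemma~\ref{lem_geom}(a). By symmetry, the second is at most $\int v^2p\tau\,\dd\nu$. Fix $\theta=\theta(c)$ with $\sqrt{c/(2e)}<\theta<1$. For small $\eps$, \eqref{meanfield} gives $\langle v,Av\rangle\ge-\theta\|v\|^2$. Hence $I+A$ is invertible and
\begin{equation}\label{inverse}
 \|(I+A)^{-1}\|\le(1-\theta)^{-1}.
\end{equation}

\emph{Step 3: reduction to pair interactions.} We claim that
\begin{equation}\label{Jsmall}
 \cE(J_x)=o(1),\qquad\text{where }J_x:=p(x)^{-1/2}\bigl(\kappa_x-p(x)G_x/q(x)\bigr).
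\end{equation}
Let $n_x(\xi):=\xi(N(x))+b$. By~\eqref{GNZ} we have $\cE(J_x)\le2\BE[n_xJ_x^2]$. Fix $\delta\in(0,1)$.

Suppose that $a(x)\ge\delta$. Then $p(x)\ge e^{-b}\delta$ and $\sqrt{p(x)}\,|J_x|\le|\kappa_x-a(x)G_x|+o(1)$. So~\eqref{density}, Lemma~\ref{lem_pair} and the Cauchy--Schwarz inequality give $\BE[n_xJ_x^2]\le\delta^{-1}o(1)$.

Suppose that $a(x)<\delta$. We use $J_x^2\le\kappa_x^2/p(x)+e^{2b}p(x)$ and~\eqref{palm} to get
\[
 \BE[n_xJ_x^2]\le\BE^{\chi+x}_\nu[n_x(\Xi)\kappa(x,\chi+\Xi)]+2be^{2b}p(x).
\]
By~\eqref{density} and Lemma~\ref{lem_pair}, both terms are at most $C(b)\delta+o(1)$. As $\delta$ is arbitrary, \eqref{Jsmall} follows.

\emph{Step 4: linearization.} Let $u,v,Y$ be as in Lemma~\ref{lem_basic}, and put
\begin{gather*}
 \tilde u(y):=\int W(x,y)p(x)u(x)\,\nu(\dd x),\\
 Y_1:=\int v(x)J_x\,\nu(\dd x),\qquad
 Y_2:=\Xi(\tilde u)+\int u(x)p(x)\frac{G_x}{q(x)}\,\nu(\dd x).
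\end{gather*}
Then
\begin{equation}\label{decomp}
 \Xi(u+\tilde u)=(\Xi(u)-Y)+Y_1+Y_2,\qquad\sqrt p\,(u+\tilde u)=(I+A)v.
\end{equation}
By $\mathrm{PI}(\Gamma)$, \eqref{sumE} and~\eqref{Jsmall}, we have $\V Y_1\le o(1)\|v\|^2$. Next,
\[
 D_yY_2=-\int W(x,y)p(x)u(x)\Bigl(\frac{G_x}{q(x)}-1\Bigr)\nu(\dd x)
\]
has mean zero, and $|D_{y'}D_yY_2|\le e^b\int_{N(y)\cap N(y')}|v|\,\dd\nu$. We apply $\mathrm{PI}(\Gamma)$ first to $Y_2$ and then to $D_yY_2$. Using $\kappa\le1$, this gives
\begin{align*}
 \V Y_2&\le\Gamma^2e^{2b}\iint\Bigl(\int_{N(y)\cap N(y')}|v|\,\dd\nu\Bigr)^2\nu(\dd y)\,\nu(\dd y')\\
 &=\Gamma^2e^{2b}\iint|v(x)v(x')|\,\nu(N(x)\cap N(x'))^2\,\nu(\dd x)\,\nu(\dd x')\le\Gamma^2e^{2b}\eps\|v\|^2.
\end{align*}
For small $\eps$, \eqref{decomp} and Lemma~\ref{lem_basic} now yield
\[
 \V\Xi\bigl(p^{-1/2}(I+A)v\bigr)\le(2+b)\|v\|^2 .
\]
The functions $v=u\sqrt p$ with bounded $u$ are dense in $L^2(\nu)$, and the left-hand side is continuous in $v$ by Lemma~\ref{lem_basic}. So the inequality holds for all $v\in L^2(\nu)$. By~\eqref{inverse} we can take $C_*=(2+b)(1-\theta)^{-2}$.
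\end{proof}

\subsection{The Poincar\'e inequality}

Conversely, variance bounds for linear statistics under all boundary conditions imply a Poincar\'e inequality. This is the localization method; see~\cite{CE}, and~\cite{KVZ} for point processes with repulsive pair potentials. We include the short argument. The two implications are then combined by a continuity argument of the kind used for the lace expansion~\cite{HS}.

\begin{proposition}\label{prop_PI}
Let $b\ge1$ and $\Gamma_*:=\exp(2bC_*)$. If~\eqref{cond} holds with a sufficiently small $\eps=\eps(b,c)$, then every system satisfies $\mathrm{PI}(\Gamma_*)$.
\end{proposition}

\begin{proof}
Choose $\eps$ according to Proposition~\ref{prop_key} with $\Gamma=2\Gamma_*$. Fix a finite $\nu\le\lambda\mu$. For $t\in(0,1]$ let $\psi(t)$ be the least non-negative number such that
\begin{equation}\label{defpsi}
 \V\Xi(u)\le(1+s\psi(t))\,s\int u^2p\,\dd\nu
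\end{equation}
holds for all bounded $u$ in all systems $(s\nu,\chi)$ with $s\le t$. The function $\psi$ is non-decreasing. It is at most $\nu(\BX)$, because
\[
 \V\Xi(u)=s\int u^2p\,\dd\nu+s^2\iint u(x)u(y)\bigl(\BE f^{\chi+\Xi}(x+y)-p(x)p(y)\bigr)\,\dd\nu^2
\]
and both terms in the bracket lie between $0$ and $\min\{p(x),p(y)\}$. Hence $\Gamma(t):=\exp\int_0^t\psi(s)\,\dd s$ is Lipschitz continuous.

We claim that $(t\nu,\chi)$ satisfies $\mathrm{PI}(\Gamma(t))$. Apply Lemma~\ref{lem_interp} to this system, with $U=\BX$ and with interpolation parameter $s$. Put $V(s):=\BE F^2-\int m_s^2\,\dd\pi_s$. By the lemma applied to $F^2$, $V(s)$ is the $\pi_s$-average of the variance of $F(\Xi+\zeta)$ in the system $(st\nu,\chi+\zeta)$. In that system, \eqref{GNZ} and~\eqref{palm} give
\[
 \Cov\bigl(\Xi(u),F(\Xi+\zeta)\bigr)=st\int u(y)p_s(y,\zeta)D_ym_s(\zeta)\,\nu(\dd y).
\]
Take $u(y)=D_ym_s(\zeta)$. The Cauchy--Schwarz inequality and~\eqref{defpsi} yield
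\[
 st\int p_s(y,\zeta)(D_ym_s(\zeta))^2\,\nu(\dd y)\le(1+st\psi(st))\V F(\Xi+\zeta).
\]
By~\eqref{dvar} we get $V'(s)\le(1/s+t\psi(st))V(s)$, that is, $(V(s)/s)'\le t\psi(st)V(s)/s$. Moreover $V(0)=0$, $V'(0)=\cE(F)$ and $V(1)=\V F$. Integration proves the claim.

Lemma~\ref{lem_basic}, applied to $(s\nu,\chi)$ with $sb$ in place of $b$, now gives $\psi(t)\le b\Gamma(t)$. Thus $\Gamma'\le b\Gamma^2$ almost everywhere. For $t\le1/(2b)$ it follows that $\Gamma(t)\le2$ and $\psi(t)\le2b$.

Let $t$ be such that $\Gamma(t)\le2\Gamma_*$. For $1/(2b)<s\le t$, Proposition~\ref{prop_key} applies to $(s\nu,\chi)$, and $C_*\le1+2bC_*s$. Together with the bound for small $s$ this shows that $\psi(t)\le2bC_*$, and so $\Gamma(t)\le\Gamma_*$. Hence the continuous function $\Gamma$, which starts at $1$, takes no value in $(\Gamma_*,2\Gamma_*]$. We conclude that $\Gamma(1)\le\Gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spectral}]
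The last assertion follows from Lemma~\ref{lem_geom}(b). We deduce (M) from Proposition~\ref{prop_PI} by the classical argument based on finite speed of propagation; compare~\cite{BCC,Goebel}.

Fix a system and consider the following birth-and-death process. Particles $y$ are proposed at rate $\nu(\dd y)$ and are accepted with probability $\kappa_y$. Each particle dies at rate one. This jump process does not explode. By~\eqref{GNZ} it is reversible with Dirichlet form $\cE$. So its semigroup $(P_t)$ satisfies
\[
 \Cov(\kappa_x,G)=\Cov(\kappa_x,P_sG)+\int_0^s\cE(\kappa_x,P_tG)\,\dd t .
\]
By $\mathrm{PI}(\Gamma_*)$, the first term is at most $e^{-s/\Gamma_*}$ in absolute value.

Let $d(x,\Psi)>(n+1)r$ and $y\in N(x)$. Start the process from $\xi$ and from $\xi+y$, using the same proposals, acceptance variables and lifetimes. A proposal can be treated differently only if it is a neighbour of an earlier discrepancy. A discrepancy in $\Psi$ at time $t$ therefore requires a chain $y\sim y_1\sim\dots\sim y_n$ of proposals made at increasing times in $[0,t]$. The expected number of such chains is at most $(bt)^n/n!$. For $t\le s:=n/(e^2b)$ this gives $|D_yP_tG|\le e^{-n}$. Hence $|\Cov(\kappa_x,G)|\le e^{-s/\Gamma_*}+bse^{-n}$, which implies (M).
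\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose $c'\in(c,2e)$. By Lemma~\ref{lem_geom}(c) we have $\lambda\Delta\le2e$, and $\lambda\omega\le c'$ for large $d$. Now apply Theorem~\ref{thm_spectral}.
\end{proof}

\section{Optimality of the activity bound}\label{sec_opt}

Let $\BQ$ give probability $1/2$ to the ball $B(0,R)$ and probability $1/2$ to its boundary sphere. We call these two shapes the colours $+$ and $-$. Two particles meet exactly when their centres are within distance $2R$. Let $\kappa(x,\xi)$ be $0$ if $x$ meets a particle of $\xi$ of the other colour, and $1$ otherwise. This is the model of Widom and Rowlinson~\cite{WR}. It is given by a non-negative pair potential and belongs to the class of~\cite{BHLV}. The following statement agrees with its mean-field theory.

\begin{theorem}\label{thm_opt}
Let $c>2e$ and $\lambda=c/(v_d2^dR^d)$. For all large $d$ this model has two distinct stationary Gibbs distributions, and their equal mixture violates~\eqref{decor}.
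\end{theorem}

The proof uses the random cluster representation of~\cite{CCK,GH}, sprinkling, and a comparison with planar percolation as in~\cite{Penrose}.

We scale so that $2R=1$ and identify particles with coloured points of $\R^d$. Let $m$ be Lebesgue measure divided by $v_d$. Each colour then has activity measure $am$, where $a:=c/2>e$. Put $Bg(x):=\int_{B(x,1)}g\,\dd m$. In this section inner products refer to $L^2(m)$, and $N(S)$ is the closed $1$-neighbourhood of $S\subseteq\R^d$. \emph{Clusters} are the components of the graph which joins points at distance at most one.

Let $L\ge1$ be a constant, $D:=B(0,L\sqrt d)$ and $M:=m(D)=L^dd^{d/2}$. A shift of length at most one moves at most the fraction $v_{d-1}/(v_dL\sqrt d)\le1/L$ of $D$ out of $D$. Thus
\begin{equation}\label{boundary}
 \langle\I_D,B\I_{D^c}\rangle\le M/L.
\end{equation}
We shall also use the bounds $2^d\le v_dd^{d/2}\le(2\pi e)^{d/2}$.

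\subsection{Large clusters and connecting paths}

\begin{lemma}\label{lem_large}
There are $\delta,C_0,L_0>0$, depending only on $a$, such that the following holds for $L\ge L_0$ and large $d$. With probability at least $1-e^{-\delta M}$, the model in $D$ with empty boundary condition has a cluster $S$ with
\begin{equation}\label{large}
 m(N(S))\ge e^{-C_0d}d^{d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Call an event \emph{overwhelming} if, for large $d$, it fails with probability at most $e^{-\delta M}$ for some $\delta=\delta(a)>0$. Let $\Xi_\pm$ be the points of the two colours and put $U_\pm:=D\setminus N(\Xi_\mp)$. Given $\Xi_\mp$, the process $\Xi_\pm$ is Poisson with intensity measure $am|_{U_\pm}$.

\emph{Step 1: the density exceeds its symmetric value.} Let $\varrho>1$ solve $\varrho e^\varrho=a$. Put $\phi(s):=s+s\log(a/s)$ and $\Phi(s):=\phi(s)+ae^{-s}$. Then $\Phi'(\varrho)=0$ and $\Phi''(\varrho)=\varrho-1/\varrho>0$. So we can fix $s,\epsilon>0$ with
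\[
 \varrho+2\epsilon<a,\qquad\phi(\varrho+2\epsilon)+\varrho+\epsilon<\Phi(s).
\]
Integrating out $\Xi_-$ shows that the partition function is $Z=\int e^{am(U_-)}\,\dd\ell_{am|_D}$. Write this as an expectation over a Poisson process with intensity measure $sm|_D$. Jensen's inequality then gives $Z\ge e^{\Phi(s)M}$. The event $\{\Xi_+(D)\le(\varrho+2\epsilon)M,\ am(U_-)\le(\varrho+\epsilon)M\}$ contributes to $Z$ at most
\[
 e^{(\varrho+\epsilon)M}\sum_{j\le(\varrho+2\epsilon)M}\frac{(aM)^j}{j!}\le e^{(\varrho+\epsilon+\phi(\varrho+2\epsilon))M}.
\]
So its complement is overwhelming. By the Poisson tail bound for $\Xi_+(D)$ given $\Xi_-$, the event $\max_\pm am(U_\pm)>(\varrho+\epsilon)M$ is overwhelming too.

Put $u_\pm:=\I_{U_\pm}-e^{-\varrho}\I_D$. On the last event, $\int u_\pm\,\dd m\ge\epsilon M/a$ for one of the two signs. For this sign and $L\ge2a/\epsilon$, \eqref{boundary} and the Cauchy--Schwarz inequality give
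\begin{equation}\label{Bu}
 \int_D(Bu_\pm)^2\,\dd m\ge\Bigl(\frac\epsilon{2a}\Bigr)^2M=:3e^a\gamma M,
\end{equation}
which defines $\gamma=\gamma(a)>0$.

\emph{Step 2: the colours separate.} Condition on $\Xi_-$ and suppose that~\eqref{Bu} holds for $u_+$. Put $g:=Bu_+$, so that $|g|\le1$. A point $x\in D$ belongs to $U_-$ with conditional probability $e^{-aB\I_{U_+}(x)}$. This differs from $e^{-\varrho-ag(x)}$ by at most $\varrho B\I_{D^c}(x)$. Also $ge^{-\varrho}(e^{-ag}-1)\le-e^{-a}g^2$. Hence, for $L\ge\varrho/\gamma$,
\[
 \BE[\langle u_-,g\rangle\mid\Xi_-]\le-3\gamma M+\varrho M/L\le-2\gamma M.
\]
Adding a point to $\Xi_+$ changes $\langle u_-,g\rangle$ by at most one. If a function $F$ of a Poisson process with total intensity at most $V$ satisfies $|D_xF|\le1$, then
\[
 \BP(F-\BE F>t)\le\exp\bigl(-\tfrac t2\log(1+t/V)\bigr)
\]
by~\cite[Proposition 3.1]{Wu}. We use this with $V=aM$ and $t=\gamma M$, and repeat the argument with the colours exchanged. It follows that $\langle u_-,Bu_+\rangle\le-\gamma M$ is overwhelming. By~\eqref{beta} we have $\langle u_\pm,Bu_\pm\rangle\ge-\beta_dM$. So, with $u:=u_+-u_-=\I_{U_+}-\I_{U_-}$, the event $\langle u,Bu\rangle\ge\gamma M$ is overwhelming.

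\emph{Step 3: separation forces a large cluster.} Given the uncoloured configuration, the clusters have independent uniform colours. The value $u(x)$ is an odd function of the colours of the clusters $S$ with $x\in N(S)$. Therefore the conditional mean of $\langle u,Bu\rangle$ is at most
\[
 \Sigma:=\sum_S\langle\I_{N(S)},B\I_{N(S)}\rangle .
\]
We always have $\langle u,Bu\rangle\ge-M$. If $\Sigma\le\gamma M/2$, then Markov's inequality shows that $\langle u,Bu\rangle<\gamma M$ has conditional probability at least $\gamma/(2+2\gamma)$. Hence $\Sigma>\gamma M/2$ is overwhelming. By Poisson domination, so is $\sum_Sm(N(S))\le\Xi(D)\le3aM$.

On these two events, some set $E=N(S)$ satisfies $\langle\I_E,B\I_E\rangle\ge2\gamma'm(E)$, where $\gamma':=\gamma/(12a)$. By~\eqref{beta}, the Fourier multiplier of $B$ is at most $\gamma'$ outside a ball of radius $C\sqrt d$, where $C=C(a)$. Let $|E|$ be the Lebesgue measure of $E$. Plancherel's identity gives
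\[
 2\gamma'|E|\le\gamma'|E|+v_d(C\sqrt d)^d|E|^2 .
\]
Thus $|E|\ge e^{-O(d)}$, and~\eqref{large} follows on dividing by $v_d$.
\end{proof}

A cluster satisfying~\eqref{large} is called \emph{large}. From now on we fix $L\ge\max\{1,L_0,24a^2/\delta\}$, and all constants depend only on $a$. Put $n:=\lfloor d/4\rfloor$. A \emph{path} is a sequence $(y_0,\dots,y_n)$ of distinct points with $|y_i-y_{i-1}|\le1$. We measure sets of paths by $m^{n+1}$.

\begin{lemma}\label{lem_paths}
There are $C_1$ and $L_1\ge3L$ such that the following holds for large $d$. Let $E,E'\subseteq B(0,3L\sqrt d)$ have $m$-measure at least $e^{-C_0d}d^{d/2}$. Then the paths from $E$ to $E'$ which stay in $B(0,L_1\sqrt d)$ have measure at least $2e^{-C_1d}d^{d/2}$.
\end{lemma}

\begin{proof}
Let $(S_j)$ be a random walk whose steps are distributed as $X$ in~\eqref{beta}. The first coordinate $X^{(1)}$ has $2k$th moment $(2k-1)!!/\prod_{i=1}^k(d+2i)$. Hence $\BE e^{\langle y,X\rangle}\le e^{|y|^2/(2d)}$. With an independent standard normal vector $Y$ we get, for $j\le n$,
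\[
 \BE e^{|S_j|^2}=\BE e^{\sqrt2\langle Y,S_j\rangle}\le\BE e^{|Y|^2/4}=2^{d/2}.
\]
Therefore
\begin{equation}\label{tail}
 \BP(|S_j|\ge t\sqrt d)\le2^{d/2}e^{-t^2d}.
\end{equation}
On the other hand, $\BP(|S_n|\ge6L\sqrt d)\ge\BP(\sqrt d\,X^{(1)}\ge30L)^n\ge e^{-O(d)}$. So for a large constant $t$, the event $6L\sqrt d\le|S_n|\le t\sqrt d$ has probability at least $e^{-O(d)}$. The Lebesgue density of $S_n$ is radially non-increasing, and $B(0,t\sqrt d)$ has volume $e^{O(d)}$. Hence this density is at least $e^{-O(d)}$ on $B(0,6L\sqrt d)$.

It follows that the paths from $E$ to $E'$ have measure
\[
 \int_E\BP(y+S_n\in E')\,m(\dd y)\ge e^{-O(d)}d^{d/2}.
\]
By~\eqref{tail}, those which leave $B(0,L_1\sqrt d)$ have measure at most $(3L)^dd^{d/2}n2^{d/2}e^{-(L_1-3L)^2d}$. It remains to choose $L_1$ large.
\end{proof}

\subsection{Phase transition}

\begin{proof}[Proof of Theorem~\ref{thm_opt}]
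Let $\Lambda$ be a cube and let $\Lambda'$ be a cube containing its $(L_1\sqrt d+1)$-neighbourhood. Consider the finite model in which positive points are allowed in $\Lambda'$ and negative points only in $\Lambda$. Label each point independently as \emph{reserved} with probability $\eta:=\min\{1/2,\delta/(8a)\}$. Let $\Xi^1$ and $\Xi^0$ be the uncoloured configurations of reserved and unreserved points. With respect to independent Poisson processes on $\Lambda'$ with intensity measures $\eta am$ and $(1-\eta)am$, this pair has a density proportional to $2^{k}$. Here $k$ is the number of clusters of $\Xi^0+\Xi^1$ contained in $\Lambda$. These clusters have independent uniform colours, and all other clusters are positive. Below, $o(1)$ refers to $d\to\infty$ and is uniform in $\Lambda$, in all positions and in the conditioning.

\emph{Step 1: large unreserved clusters.} Let $D'\subseteq\Lambda$ be a translate of $D$. We claim that, given everything outside $N(D')$, the configuration $\Xi^0_{D'}$ has a large cluster with probability $1-o(1)$.

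Let $\chi$ be the coloured configuration outside $D'$. By Poisson domination, \eqref{boundary} and Chebyshev's inequality, with conditional probability $1-o(1)$ we have
\[
 m(D'\cap N(\chi))\le\sum_{y\in\chi}B\I_{D'}(y)\le3aM/L.
\]
For such $\chi$, the partition functions in $D'$ satisfy $Z^0\le e^{6a^2M/L}Z^\chi$. Moreover $f^\chi(\xi+\xi')\le f^0(\xi)$. So, given $\chi$, the coloured unreserved points in $D'$ have density at most $e^{2\eta aM}Z^0/Z^\chi\le e^{\delta M/2}$ with respect to the model with empty boundary condition. The claim follows from Lemma~\ref{lem_large}.

\emph{Step 2: a planar bond model.} Fix $x_0$ with $D+x_0\subseteq\Lambda$. For $i\in\ZZ^2$ put $x_i:=x_0+L\sqrt d\,(i,0,\dots,0)$ and $D_i:=D+x_i$. Call $i$ \emph{inner} if $D_i\subseteq\Lambda$. For inner $i$, select a large cluster $S_i$ of $\Xi^0_{D_i}$ by a fixed measurable rule, if there is one, and put $E_i:=N(S_i)$. For the other $i$ put $E_i:=B(x_i,2L\sqrt d)\setminus\Lambda$. Since $\Lambda$ is convex, this set has measure at least $M/2$.

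For each lattice edge with an inner endpoint, fix such an endpoint $i$ and call the other one $j$. Let $\cP$ be the set of paths from $E_i$ to $E_j$ which stay in $B(x_i,L_1\sqrt d)$. This set is determined by $\Xi^0$. Call the edge \emph{open} if $E_i$ and $E_j$ exist and $\Xi^1$ contains a path of $\cP$. This event is determined by $(\Xi^0,\Xi^1)$ in $D^*:=B(x_i,L_1\sqrt d+1)$. We claim that, given $(\Xi^0,\Xi^1)$ outside $D^*$, the edge is open with probability $1-o(1)$. All probabilities in the rest of this step are conditional ones.

Call a path $\pi$ \emph{heavy} if $N(\pi)$ contains more than $C_2d$ points of the process. For a fixed path in $B(x_i,L_1\sqrt d)$, Poisson domination bounds the probability of this event by $\exp(2a(e-1)(n+1)-C_2d)$. The paths starting in $B(x_i,3L\sqrt d)$ have measure $(3L)^dd^{d/2}$. By Markov's inequality we can therefore fix $C_2$ such that, with probability $1-o(1)$, the heavy paths in $\cP$ have measure at most $e^{-C_1d}d^{d/2}$. Let $H$ be the event that this holds, that $E_i$ and $E_j$ exist, and that the edge is not open. By Step 1 it suffices to show that $\BP(H)=o(1)$.

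Let $J$ count the paths $\pi\in\cP$ in $\Xi^1$ with the following two properties: $\Xi^1-\pi$ contains no path of $\cP$, and $N(\pi)$ contains at most $C_2d$ points of the process besides those of $\pi$. Any two such paths share a point. Each of their points has at most $C_2d+n$ neighbours. Hence
\[
 J\le(n+1)^2(C_2d+n)^n\le e^{O(d)}d^{d/4}.
\]
Inserting a path which is not heavy lowers $k$ by at most $C_2d$. So the multivariate Mecke equation and Lemma~\ref{lem_paths} give
\[
 \BE J\ge(\eta a)^{n+1}2^{-C_2d}e^{-C_1d}d^{d/2}\,\BP(H).
\]
Therefore $\BP(H)\le e^{O(d)}d^{-d/4}=o(1)$, as claimed.

\emph{Step 3: the Peierls argument.} If no open lattice path joins the origin to a site which is not inner, then a dual circuit of closed edges surrounds the origin. There are at most $l3^l$ such circuits of length $l$. Each has at least $l/C$ edges whose balls $D^*$ are disjoint, where $C$ does not depend on $d$. By Step 2, the probability that a closed circuit exists is $o(1)$. So for large $d$, with probability at least $1/2$, some point in $D_0$ is connected to a point outside $\Lambda$. By the colouring rule,
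\[
 \BE[\Xi_+(D+x_0)-\Xi_-(D+x_0)]\ge1/2\qquad\text{whenever }D+x_0\subseteq\Lambda .
\]
Now move the origin to a uniform random point of $\Lambda$ and let $\Lambda\uparrow\R^d$. By Section~\ref{sec_finite}, there is a local limit point. It is a stationary Gibbs distribution whose colours have intensities $\gamma_+>\gamma_-$. Exchanging the colours gives a second one. Under the equal mixture, the variance of $\Xi_+(W)-\Xi_-(W)$ is at least $(\gamma_+-\gamma_-)^2|W|^2$ for every cube $W$. Inequality~\eqref{decor} with $k=l=1$ would make it $O(|W|)$.
\end{proof}

\section{Asymptotic normality of $U$-statistics}\label{sec_U}

Let $h\colon\BX^k\to\R$ be bounded, symmetric and translation invariant. Assume that $h$ vanishes whenever the distance between two of its arguments exceeds some fixed number. Let $W_n$ be the centred cube of volume $n$. Let $F_n$ be the sum of $h$ over all sets of $k$ particles of the Gibbs process with centres in $W_n$.

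Call $h$ \emph{trivial} if $h(x_1,\dots,x_k)f^0(x_1+\dots+x_k)=0$ for $\mu^k$-almost all arguments. In that case $F_n=0$ almost surely. The next theorem extends~\cite[Theorem 4.11]{BHLV} to our range of activities and removes its variance hypothesis. The lower bound on the variance is a standard conditioning argument; compare~\cite{AB,XY}. For rates of convergence below the percolation threshold see~\cite{HOS1,HOS2}.

\begin{theorem}
Assume the hypotheses of Theorem~\ref{thm_main}, \ref{thm_spectral} or~\ref{thm_two}, and let $h$ be non-trivial. Then $n^{-1}\V F_n$ converges to a limit in $(0,\infty)$, and $(F_n-\BE F_n)/\sqrt{\V F_n}$ converges in distribution to $N(0,1)$.
\end{theorem}

\begin{proof}
Choose a cube $V$ such that $hf^0$ does not vanish almost everywhere on $z^{-1}(V)^k$. Under $\BP^0_{z^{-1}(V)}$, the $U$-statistic is zero on the empty configuration and non-zero with positive probability. So it has a variance $s_0>0$. Let $V'$ be a concentric cube so large that neither $\kappa$ nor $h$ links centres in $V$ with centres outside $V'$. Pack order $n$ disjoint translates of $V'$ into $W_n$, and condition on the particles with centres outside the corresponding translates of $V$. Each translate of $V'\setminus V$ contains no centre with probability at least $e^{-\lambda|V'|}$. Each translate for which this happens contributes a summand of variance $s_0$, conditionally independent of everything else. Hence $\liminf n^{-1}\V F_n>0$.

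For $i\in\ZZ^d$ let $X_i$ be the sum of $h/k!$ over all ordered $k$-tuples of distinct particles whose first member has its centre in $i+[0,1)^d$. This stationary field consists of local functions, and all its moments are finite by~\eqref{density}. Let $\alpha(s)$ be its strong mixing coefficient between at most four sites and all sites at distance at least $s$ from them. By~\eqref{ssm} and the DLR equations, $\alpha(s)$ decays exponentially. Under these conditions Bolthausen's theorem~\cite{Bolt} states that the covariances are absolutely summable, and that the standardized sums over growing cubes are asymptotically normal if $\sum_i\Cov(X_0,X_i)>0$.

Finally, $F_n-\sum_{i\in W_n\cap\ZZ^d}X_i$ is a sum of $o(n)$ local terms, indexed by lattice points near the boundary of $W_n$. These terms have uniformly bounded range and fourth moments. So their covariances decay exponentially by the same mixing estimate, and the difference has variance $o(n)$. Both assertions follow.
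\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm_main} and~\ref{thm_opt} show that the largest activity up to which all interactions admissible for the ball relation decorrelate is $(2e+o(1))/(v_d2^dR^d)$. We have not tried to make $d_0$ explicit. For balls in dimensions $2,3,4,5$, simulations~\cite{TJ} give $\lambda_c\Delta\approx4.51,\,2.74,\,2.09,\,1.74$. They suggest that Theorem~\ref{thm_two} improves on the percolation bound for balls from dimension five onwards, while the percolation bound remains the better one for $d\le4$. We do not know whether $\lambda\omega<2e$ implies decorrelation without any condition on $\sigma$.

\begin{thebibliography}{99}

\bibitem{AB} Avram, F., Bertsimas, D. (1993). On central limit theorems in geometrical probability. {\em Ann. Appl. Probab.} {\bf 3}, 1033--1046.

\bibitem{BGP} Baguley, S., G\"obel, A., Pappik, M. (2024). Uniqueness of locally stable Gibbs point processes via spatial birth-death dynamics. arXiv:2407.01321.

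\bibitem{Beckner} Beckner, W. (1975). Inequalities in Fourier analysis. {\em Ann. of Math.} {\bf 102}, 159--182.

\bibitem{BHLV} Bene\v{s}, V., Hofer-Temmel, C., Last, G., Ve\v{c}e\v{r}a, J. (2020). Decorrelation of a class of Gibbs particle processes and asymptotic properties of $U$-statistics. {\em J. Appl. Probab.} {\bf 57}, 928--955. Numbering refers to arXiv:1903.06553.

\bibitem{BCC} Bertini, L., Cancrini, N., Cesi, F. (2002). The spectral gap for a Glauber-type dynamics in a continuous gas. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 38}, 91--108.

\bibitem{BL} Betsch, S., Last, G. (2021). On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential. arXiv:2108.06303.

\bibitem{Bolt} Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. {\em Ann. Probab.} {\bf 10}, 1047--1050.

\bibitem{BR} Brox, T., Rost, H. (1984). Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities. {\em Ann. Probab.} {\bf 12}, 742--759.

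\bibitem{Chan} Chan, Y.J. (2026). Witten Laplacian method for Gibbs point processes: exponential decay of correlations. arXiv:2612.28431.

\bibitem{CCK} Chayes, J.T., Chayes, L., Koteck\'y, R. (1995). The analysis of the Widom--Rowlinson model by stochastic geometric methods. {\em Comm. Math. Phys.} {\bf 172}, 551--569.

\bibitem{CE} Chen, Y., Eldan, R. (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.

\bibitem{GH} Georgii, H.-O., H\"aggstr\"om, O. (1996). Phase transition in continuum Potts models. {\em Comm. Math. Phys.} {\bf 181}, 507--528.

\bibitem{GK} Georgii, H.-O., K\"uneth, T. (1997). Stochastic comparison of point random fields. {\em J. Appl. Probab.} {\bf 34}, 868--881.

\bibitem{Goebel} G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W., Schiller, L. (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

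\bibitem{GL} Gou\'er\'e, J.-B., Lab\'ey, F. (2020). Percolation in the Boolean model with convex grains in high dimension. arXiv:2012.04370.

\bibitem{HS} Hara, T., Slade, G. (1990). Mean-field critical behaviour for percolation in high dimensions. {\em Comm. Math. Phys.} {\bf 128}, 333--391.

\bibitem{HPP} Helmuth, T., Pappik, M., Perkins, W. (2025). Simple analyticity criteria for repulsive multi-body potentials. arXiv:2509.04287.

\bibitem{HOS1} Hirsch, C., Otto, M., Svane, A.M. (2023). Normal approximation for Gibbs processes via disagreement couplings. arXiv:2309.00394.

\bibitem{HOS2} Hirsch, C., Otto, M., Svane, A.M. (2026). Normal and Poisson approximation for Gibbs point processes with pair potentials. arXiv:2601.18695.

\bibitem{HTH} Hofer-Temmel, C., Houdebert, P. (2019). Disagreement percolation for Gibbs ball models. {\em Stochastic Process. Appl.} {\bf 129}, 3922--3940.

\bibitem{KKO} Kondratiev, Y., Kuna, T., Ohlerich, N. (2013). Spectral gap for Glauber type dynamics for a special class of potentials. {\em Electron. J. Probab.} {\bf 18}.

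\bibitem{KVZ} Kuchukova, A., Vempala, S.S., Zhang, D.J. (2026). Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748.

\bibitem{LO} Last, G., Otto, M. (2021). Disagreement coupling of Gibbs processes with an application to Poisson approximation. arXiv:2104.00737.

\bibitem{MP1} Michelen, M., Perkins, W. (2020). Analyticity for classical gasses via recursion. arXiv:2008.00972.

\bibitem{MP2} Michelen, M., Perkins, W. (2022). Strong spatial mixing for repulsive point processes. arXiv:2202.08753.

\bibitem{Penrose} Penrose, M. (1996). Continuum percolation and Euclidean minimal spanning trees in high dimensions. {\em Ann. Appl. Probab.} {\bf 6}, 528--544.

\bibitem{SY} Schreiber, T., Yukich, J.E. (2013). Limit theorems for geometric functionals of Gibbs point processes. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 49}, 1158--1182.

\bibitem{TJ} Torquato, S., Jiao, Y. (2012). Effect of dimensionality on the continuum percolation of overlapping hyperspheres and hypercubes. II. {\em J. Chem. Phys.} {\bf 137}, 074106.

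\bibitem{WR} Widom, B., Rowlinson, J.S. (1970). New model for the study of liquid-vapor phase transitions. {\em J. Chem. Phys.} {\bf 52}, 1670--1684.

\bibitem{Wu} Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. {\em Probab. Theory Relat. Fields} {\bf 118}, 427--438.

\bibitem{XY} Xia, A., Yukich, J.E. (2015). Normal approximation for statistics of Gibbsian input in geometric probability. {\em Adv. in Appl. Probab.} {\bf 47}, 934--972.

\end{thebibliography}
\end{document}
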